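\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand\Fq{\mathbb F_q}
\newcommand\Fp{\mathbb F_p}
\newcommand\bbA{\mathbb A}
\newcommand\bbE{\mathbb E}
\newcommand\bbP{\mathbb P}
\newcommand\bbZ{\mathbb Z}
\newcommand\Gm{\mathbb G_m}
\newcommand\Ql{\bar{\mathbb Q}_\ell}
\newcommand\BB{\mathcal B}
\newcommand\EE{\mathcal E}
\newcommand\LL{\mathcal L}
\newcommand\MM{\mathcal M}
\newcommand\PP{\mathcal P}
\newcommand\VV{\mathcal V}
\newcommand\Sing{\mathfrak S}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\rad{rad}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\std{std}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\GL{GL}
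\DeclareMathOperator\SL{SL}

\begin{document}

\begin{abstract}
We determine the mean square of the error term in the binary Goldbach problem, and in the Hardy--Littlewood prime pair conjecture, for polynomials of degree $n\geq4$ over a large finite field $\Fq$ of sufficiently large characteristic. The answers are asymptotic to $(n-1)(n-2)q^n$ and to half of this, so both errors have exactly square-root size in mean square. We also show that exponential sums over primes, and over the M\"obius function, obey a complex Gaussian law as $q\to\infty$ and then $n\to\infty$. This proves the analogue of Vaughan's conjecture on the $L^1$ norm of the exponential sum over primes, and identifies the constant as $\sqrt{\pi/8}$. The main input is a big monodromy theorem for these exponential sums.
\end{abstract}

\title[Variance in the Goldbach and prime pair problems]{Variance in the Goldbach and prime pair problems and the distribution of exponential sums over primes in $\mathbb F_q[t]$}
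\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

\subsection{Analytic motivation}

Hardy and Littlewood \cite{HL3} conjectured that, for even $N$ and $h$,
\[
\sum_{a+b=N}\Lambda(a)\Lambda(b)\sim\Sing(N)N,
\qquad
\sum_{a\leq X}\Lambda(a)\Lambda(a+h)\sim\Sing(h)X,
\]
where $\Sing$ is the singular series. The errors are expected to be of roughly square-root size, but this is open even on average. For the quantity
\begin{equation}\label{eq:integer-variance}
\sum_{N\leq X}\Big|\sum_{a+b=N}\Lambda(a)\Lambda(b)-\Sing(N)N\Big|^2,
\end{equation}
Hardy and Littlewood \cite{HL5} deduced the bound $O(X^{5/2+\epsilon})$ from the Generalized Riemann Hypothesis. Montgomery and Vaughan \cite{MV} showed that it is $\Omega(X^2\log^2X)$.

By Parseval's identity, \eqref{eq:integer-variance} is governed by a fourth moment of $S(\theta)=\sum_{a\leq X}\Lambda(a)e(a\theta)$, and so by the value distribution of this sum. The first moment is already a well-known problem. Vaughan \cite{Va} proved that $\int_0^1|S(\theta)|\,d\theta\gg\sqrt X$ and suggested that
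\begin{equation}\label{eq:vaughan}
\int_0^1|S(\theta)|\,d\theta\sim C\sqrt{X\log X}
\end{equation}
for some $C>0$. Goldston \cite{Go} proved the corresponding upper bound with $1/\sqrt2$ in place of $C$. For the M\"obius and Liouville functions the $L^1$ norm should be about $\sqrt X$; see \cite{PR} and \cite{KLSW} for lower bounds.

Over $\Fq[t]$, with the degree $n$ fixed and $q$ large, the Hardy--Littlewood asymptotics hold with error $O(q^{n-1/2})$ by work of Bender and Pollack \cite{BP} and Bary-Soroker \cite{BS}. Gorodetsky and Sawin \cite{GS} obtained $O(q^{n-1})$ for prime pairs with constant difference. Sawin and Shusterman \cite{SS} proved the prime pair conjecture with a power saving for suitable fixed $q$; see also \cite{GWX}. These estimates are far from square-root size. On average one can use the circle method, but Weil's Riemann hypothesis bounds the exponential sums on the minor arcs only by about $q^{3n/4}$ (see \cite{Ha}, \cite{BL}). This reproduces the exponent $5/2$ of Hardy and Littlewood.

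In this paper we obtain asymptotic formulae for the analogues of both \eqref{eq:integer-variance} and \eqref{eq:vaughan}.

\subsection{Function-field analogue}

Let $p$ be the characteristic of $\Fq$ and let $\MM_n\subset\Fq[t]$ be the set of monic polynomials of degree $n$. For a non-zero polynomial $h$ put
\[
\Sing(h)=\prod_{\pi\nmid h}\Big(1-\frac1{(|\pi|-1)^2}\Big)\prod_{\pi\mid h}\Big(1+\frac1{|\pi|-1}\Big),
\]
where $\pi$ runs over the monic irreducibles and $|\pi|=q^{\deg\pi}$. For $N\in2\MM_n$, that is, of degree $n$ with leading coefficient $2$, and for $\deg h<n$, let
\[
G(N)=\sum_{f\in\MM_n}\Lambda(f)\Lambda(N-f),
\qquad
T(h)=\sum_{f\in\MM_n}\Lambda(f)\Lambda(f+h).
\]

\begin{theorem}\label{thm:variance}
For each $n\geq4$ there is a $p_0(n)$ such that, as $q\to\infty$ with $p\geq p_0(n)$,
\begin{align*}
\frac1{q^n}\sum_{N\in2\MM_n}\big|G(N)-\Sing(N)q^n\big|^2&\sim(n-1)(n-2)\,q^n,\\
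\frac1{q^n}\sum_{\substack{\deg h<n\\h\neq0}}\big|T(h)-\Sing(h)q^n\big|^2&\sim\frac{(n-1)(n-2)}2\,q^n.
\end{align*}
\end{theorem}

The characteristic may be fixed or may grow with $q$.

Let $\psi(x)=\exp(2\pi i\Tr_{\Fq/\Fp}(x)/p)$. For a linear form $\alpha$ on the polynomials of degree at most $n$, put
\[
S(\alpha)=\sum_{f\in\MM_n}\Lambda(f)\psi(\alpha(f)),
\qquad
S_\mu(\alpha)=\sum_{f\in\MM_n}\mu(f)\psi(\alpha(f)).
\]
We write $\bbE$ for the average over all $\alpha$. This is the same as integrating over the circle $\Fq((1/t))/\Fq[t]$, a point $\theta$ of which defines the form sending $f$ to the coefficient of $t^{-1}$ in $\theta f$.

\begin{theorem}\label{thm:gaussian}
There is a function $q_0(n)$ with the following property. As $n\to\infty$ with $q\geq q_0(n)$ and $p>n$, each of
\[
\frac{S(\alpha)}{\sqrt{nq^n/2}}\qquad\text{and}\qquad\frac{S_\mu(\alpha)}{\sqrt{q^n}}
\]
converges in distribution to the complex Gaussian with density $\pi^{-1}e^{-|z|^2}$. Moreover
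\[
\bbE|S(\alpha)|\sim\sqrt{\frac\pi8}\,\sqrt{nq^n},
\qquad
\bbE|S_\mu(\alpha)|\sim\frac{\sqrt\pi}2\,\sqrt{q^n}.
\]
\end{theorem}

For fixed $n$ we compute the low moments exactly, outside a hypersurface; see Proposition~\ref{prop:moments}.

\begin{remark}
Replacing $q^n$ by $X$ and $n$ by $\log X$ suggests that $C=\sqrt{\pi/8}$ in \eqref{eq:vaughan}, and that the bound of Montgomery and Vaughan is the true order of \eqref{eq:integer-variance}. We prove nothing over $\bbZ$ or for fixed $q$, and we do not compute $p_0(n)$.
\end{remark}

\subsection{Underlying monodromy theorem}

Put $w=\lfloor(n-1)/2\rfloor$. For generic $\alpha$, the sum $S(\alpha)$ is an alternating sum of traces of Frobenius on sheaves $\EE_0,\dots,\EE_{w-1}$ of ranks
\begin{equation}\label{eq:ranks}
d_j=2^{\,n-2-2j}\binom{n-2-j}{j},
\end{equation}
together with one sheaf of rank one when $n$ is even. We show that their joint monodromy group contains $\prod_j\SL_{d_j}$.

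The strategy is one used repeatedly by Katz: reduce to a one-parameter family, prove irreducibility, and exhibit a single element which forces the group to be big. Here the element is a pseudoreflection in a wild inertia group, and it comes from a critical value which is linearly independent of all the others. For polynomials in one variable this use of critical values appears in \cite[Ch.~7]{ESDE}. The description of $\Lambda$ and $\mu$ through the action of the symmetric group on the space of roots is that of Hast and Matei \cite{HM} and Sawin \cite{Sa}.

Theorem~\ref{thm:variance} needs two more inputs. The major arcs contribute to the main term of the variance, and we evaluate this contribution with Katz's equidistribution theorem for Mellin transforms. We must also show that the non-generic $\alpha$ contribute nothing further, although the Riemann hypothesis alone allows $S(\alpha)$ to be very large there.

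\subsection{Overview}

In \S\ref{sec:framework} we describe the singularities of the hypersurfaces attached to $S(\alpha)$ and define the sheaves $\EE_j$. In \S\ref{sec:critical} we study the critical values of the phase. We prove the monodromy theorem in \S\ref{sec:monodromy} and deduce Theorem~\ref{thm:gaussian} in \S\ref{sec:distribution}. In \S\ref{sec:exceptional} we bound the fourth moment over non-generic frequencies, and in \S\ref{sec:application} we prove Theorem~\ref{thm:variance}. An appendix contains the group theory.

\section{Framework}\label{sec:framework}

\subsection{Notation}

All fields have characteristic $0$ or $p>n$, and implied constants depend only on $n$.

Let $P_d$ be the space of binary forms of degree $d$. We identify it with the polynomials of degree at most $d$, so that a polynomial of degree $d-k$ has a root of multiplicity $k$ at $\infty$. Let $v\in P_1$ be the form with root $\infty$. Divisors of forms are taken up to scalars. We write $\rad g$ for the product of the distinct linear factors of $g$, and $\nu(g)$ for its degree.

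Let $\VV$ be the dual space of $P_n$, with coordinates $a_i=\alpha(t^i)$, and let $\omega\in\VV$ be the coefficient of $t^n$. The \emph{line of $\alpha$} is the set of points $\alpha-c\omega$, with $c$ a scalar. The group $\GL_2$ acts on $P_n$ and on $\VV$.

\subsection{Denominators}

For a non-zero form $g$ of degree $e\leq n$, let $g^\perp\subset\VV$ be the annihilator of $gP_{n-e}$. It has dimension $e$. We call $g$ a \emph{denominator} of $\beta\in\VV$ if $\beta\in g^\perp$ and the same fails for every proper divisor of $g$. Put
\[
\delta(g)=n-\deg g-\nu(g).
\]
Passing to a proper divisor strictly increases $\delta$.

We have $\omega\in g^\perp$ exactly when $g(\infty)=0$. Suppose instead that $g$ is a monic polynomial of degree $e$. Then $g^\perp$ consists of the forms
\[
\beta_{a/g}\colon f\mapsto\text{the coefficient of $t^{-1}$ in }af/g\qquad(a\bmod g),
\]
and $g$ is a denominator of $\beta_{a/g}$ exactly when $(a,g)=1$. If $e<n$, then $(gv)^\perp$ is the direct sum of $g^\perp$ and the span of $\omega$.

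If $\deg\operatorname{lcm}(g,g')\leq n+1$, then counting dimensions gives $g^\perp\cap g'^\perp=\gcd(g,g')^\perp$. Hence
\begin{equation}\label{eq:lcm}
\deg\operatorname{lcm}(g,g')\geq n+2\quad\text{if $g\neq g'$ are denominators of the same $\beta$.}
\end{equation}

Fix positive integers $\mathbf e=(e_1,\dots,e_\nu)$ with $\delta=n-\sum(e_i+1)\geq0$. For $z\in(\bbP^1)^\nu$, let $g_z$ be the form with divisor $\sum e_i[z_i]$. Let $I_{\mathbf e}$ be the variety of pairs $(z,\beta)$ such that the $z_i$ are distinct and $g_z$ is a denominator of $\beta$. It is open in a vector bundle over the space of such $z$, and has dimension $n-\delta$.

\begin{lemma}\label{lem:tangent}
At $(z,\beta)$, with $g=g_z$, the differential of $I_{\mathbf e}\to\VV$ is injective, and its image annihilates $g\rad(g)P_\delta$.
\end{lemma}

\begin{proof}
Using $\GL_2$, we may assume that the $z_i$ are finite. Let $e=\deg g$. The linear form $u\mapsto\beta(ug/(t-z_i))$ on $P_{n-e+1}$ kills the multiples of $t-z_i$. It is non-zero because $g$ is a denominator. Hence
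\begin{equation}\label{eq:hi}
\beta\big(ug/(t-z_i)\big)=h_iu(z_i)\quad\text{with }h_i\neq0.
\end{equation}
Differentiating the equations $\beta(gu)=0$ shows that a tangent vector $(\dot z,\dot\beta)$ satisfies
\[
\dot\beta(gu)=\sum_ie_ih_i\dot z_i\,u(z_i)\qquad(u\in P_{n-e}).
\]
The right side vanishes when $\rad g$ divides $u$. If $\dot\beta=0$, then $\dot z=0$, because $n-e\geq\nu$ and the $e_i$ are invertible.
\end{proof}

\begin{lemma}\label{lem:finite}\
\begin{enumerate}
\item Each $\beta$ has $O(1)$ denominators with $\delta(g)\geq0$.
\item For each $\alpha$ there are $O(1)$ values of $c$ such that $\alpha-c\omega$ has a denominator with $\delta(g)\geq0$ and $g(\infty)\neq0$.
\item The $\beta$ having two denominators $g\neq g'$ with $\delta(g)=\delta(g')=\delta\geq0$ form a set of dimension at most $n-2\delta-1$. If we also require $g(\infty)=0$, the dimension is at most $n-2\delta-2$.
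\end{enumerate}
\end{lemma}

\begin{proof}
The map $I_{\mathbf e}\to\VV$ is unramified by Lemma~\ref{lem:tangent}. So is $I_{\mathbf e}\to\VV/\langle\omega\rangle$ where $g(\infty)\neq0$, since $\omega$ does not then annihilate $g\rad(g)P_\delta$. These maps are of finite type over $\bbZ[1/n!]$, so their fibres have bounded size. This proves (1) and (2).

In (3), the spaces $g\rad(g)P_\delta$ and $g'\rad(g')P_\delta$ meet trivially, by \eqref{eq:lcm}. By Lemma~\ref{lem:tangent}, the variety of triples $(z,z',\beta)$ therefore has dimension at most $n+1-2(\delta+1)$. Each coordinate $z_i$ is a $\GL_2$-equivariant map from this variety to $\bbP^1$, so its fibre over $\infty$ has dimension one less.
\end{proof}

The sets in (3) are also of finite type over $\bbZ[1/n!]$. Their numbers of $\Fq$-points are therefore $O(q^{n-2\delta-1})$ and $O(q^{n-2\delta-2})$.

\subsection{Hyperplane sections}

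Let $Y=(\bbP^1)^n$, and for $x\in Y$ let $f_x\in P_n$ be a form with roots $x_1,\dots,x_n$, taken monic when $x\in\bbA^n$. For $\beta\neq0$, let $X_\beta\subset Y$ be the hypersurface $\beta(f_x)=0$.

Varying the linear factors of $f_x$ one at a time spans the space $gP_{\nu(f_x)}$, where $g=f_x/\rad f_x$. So $x$ is a singular point of $X_\beta$ exactly when $\beta\in g^\perp$. Equivalently,
\begin{equation}\label{eq:singular}
X_\beta^{\mathrm{sing}}=\{x:\ g\rad g\text{ divides }f_x\text{ for some denominator $g$ of $\beta$}\}.
\end{equation}
Let $\delta(\beta)$ be the dimension of this set, with the value $-1$ if it is empty. By Lemma~\ref{lem:finite}(1), it is the maximum of $-1$ and the $\delta(g)$ for the denominators $g$ of $\beta$.

For $\alpha\notin\langle\omega\rangle$, let $\delta_\infty(\alpha)$ be the maximum of $-1$ and the $\delta(g)$ with $g(\infty)=0$ and $\alpha\in g^\perp$. Call $c$ \emph{special} for $\alpha$ if $\delta(\alpha-c\omega)>\delta_\infty(\alpha)$. By Lemma~\ref{lem:finite}(2) there are $O(1)$ special values. Counting the parameters in $g$ and in $g^\perp$ gives
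\begin{equation}\label{eq:dimensions}
\dim\{\beta:\delta(\beta)\geq1\}\leq n-1,
\qquad
\dim\{\alpha:\delta_\infty(\alpha)\geq0\}\leq n-1.
\end{equation}

\subsection{The sheaves $\EE_j$}

Take $\ell=2$ and fix an isomorphism $\Ql\simeq\mathbb C$. For $0\leq k\leq n$ and $x\in\bbA^k$ put
\[
F_k(x)=\alpha\big((t-x_1)\cdots(t-x_k)\big),\qquad F=F_n.
\]
The map $\bbA^n\to P_n$, $x\mapsto f_x$, is finite. The direct image of $\Ql[n]$ is therefore perverse and pure, and so is its Fourier transform \cite{La}. Hence there is a dense open set $U\subset\VV$ over $\Fp$ on which the groups $H^i_c(\bbA^n,\LL_\psi(F))$ vanish for $i\neq n$, and for $i=n$ form a lisse sheaf $\EE$ which is pure of weight $n$.

By \cite{SFFK}, we may take $U$ to be the complement of a hypersurface of degree $O(1)$. By the same theory, the Betti numbers on $U$ of any fixed tensor construction in $\EE$, twisted by Kummer and Artin--Schreier sheaves of bounded degree, are bounded independently of $p$.

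The symmetric group $S_n$ acts on $\EE$. Let $\std$ be its standard representation, of dimension $n-1$. Put
\[
\rho_j=\sgn\otimes\wedge^j\std=\wedge^{n-1-j}\std,
\qquad
\EE_j=\operatorname{Hom}_{S_n}(\rho_j,\EE),
\]
and let $q^{n/2}t_j(\alpha)$ be the trace of Frobenius on $\EE_j$ at $\alpha\in U(\Fq)$.

Each $f\in\MM_n$ is the characteristic polynomial of exactly $\Lambda(f)$ elements of $\mathbb F_{q^n}$. Thus $S(\alpha)$ is the sum of $\psi(F(x))$ over the fixed points of Frobenius composed with an $n$-cycle. An $n$-cycle has trace $(-1)^i$ on $\wedge^i\std$, and trace $0$ on all other irreducible representations. Similarly, $(-1)^n\mu(f)$ is the trace of Frobenius on the $\sgn$-part of the fibre over $f$. The trace formula now gives
\begin{equation}\label{eq:traces}
S(\alpha)=-q^{n/2}\sum_j(-1)^jt_j(\alpha),
\qquad
S_\mu(\alpha)=q^{n/2}t_0(\alpha).
\end{equation}
The sheaf $\EE_{n-1}$ vanishes, as it comes from the constant sheaf on the space of monic polynomials.

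\section{Critical Values}\label{sec:critical}

In this section $\alpha$ is generic. That is, $a_0,\dots,a_n$ are independent variables over the prime field, and $K$ is an algebraic closure of the field they generate. If $x\in K^n$ is a critical point of $F$, we call $f=f_x$ a \emph{critical polynomial}, and we write $c_f=\alpha(f)$ for the critical value.

\subsection{Counting critical points}

\begin{lemma}\label{lem:count}
Let $n\geq2$.
\begin{enumerate}
\item Every singular point of every $X_{\alpha-c\omega}$ lies in $\bbA^n$ and is a non-degenerate critical point of $F$.
\item A critical polynomial has no simple root. Exactly $\binom{n-1}{2m-1}$ critical polynomials have $m$ distinct roots.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:dimensions}, we have $\delta_\infty(\alpha)=-1$ and $\delta(\alpha-c\omega)\leq0$ for all $c$. So by \eqref{eq:singular}, a singular point of $X_\beta$, where $\beta=\alpha-c\omega$, has
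\[
f_x=g\rad g=\prod_{i=1}^m(t-z_i)^{e_i+1},
\]
where $g$ is a denominator of $\beta$ with finite roots.

The Hessian of $F$ has zero diagonal. Its other entries are $\beta\big(f_x/(t-x_k)(t-x_l)\big)$. Such an entry is zero if $x_k\neq x_l$, since the argument is then divisible by $g$. If $x_k=x_l=z_i$, it is non-zero and depends only on $i$, by \eqref{eq:hi}. So the Hessian is block diagonal. Its $i$th block is a non-zero multiple of the matrix of size $e_i+1$ with zeros on the diagonal and ones elsewhere. That matrix has determinant $\pm e_i\neq0$, which proves (1).

Fix $\mathbf e$ with $\sum_{i\leq m}(e_i+1)=n$. The condition $\alpha\in(g_zv)^\perp$ consists of $m$ equations of multidegree $\mathbf e$ in $z\in(\bbP^1)^m$. The $\alpha$ which admit a solution with a repeated or infinite coordinate form a set of dimension at most $(m-1)+(n-m+1)=n$, so generic $\alpha$ admits none. The solutions therefore form a fibre of the unramified map $I_{\mathbf e}\to\VV/\langle\omega\rangle$. By B\'ezout's theorem there are $m!\prod e_i$ of them. Each critical polynomial with $m$ distinct roots arises from $m!$ pairs $(\mathbf e,z)$. Their number is thus $\sum_{\mathbf e}\prod e_i$, which is the coefficient of $X^n$ in $(X^2/(1-X)^2)^m$.
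\end{proof}

This count amounts to the known formula for the degrees of the duals of coincident root loci; see \cite{Oe}.

\subsection{Linear relations}

Non-degenerate critical points are separable over the field generated by the $a_i$, so we can differentiate them. By the chain rule,
\begin{equation}\label{eq:legendre}
f=\sum_i\frac{\partial c_f}{\partial a_i}\,t^i.
\end{equation}
In particular the $c_f$ are distinct, and every linear relation among them over the prime field also holds among the polynomials $f$.

\begin{lemma}\label{lem:no-coset}
If $p>\max(n,5)$, the set of critical values contains no set $c+\Fp b$ with $b\neq0$.
\end{lemma}

\begin{proof}
Otherwise \eqref{eq:legendre} gives critical polynomials $f+\lambda h$ for all $\lambda\in\Fp$, where $h\neq0$ and $\deg h<n$. Let $d=\gcd(f,h)$. The polynomials $u_\lambda=(f+\lambda h)/d$ are pairwise coprime, of some common degree $k\geq1$. At most $\nu(d)\leq\nu(f)\leq n/2$ of them share a root with $d$.

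Each of the others has no simple root. For these, $u_\lambda/\rad u_\lambda$ has degree at least $k/2$ and divides the Wronskian of $f/d$ and $h/d$. This Wronskian is non-zero, since $p>n$, and has degree at most $2k-2$. So there are at most three such $\lambda$. Hence $p\leq n/2+3$, a contradiction.
\end{proof}

\subsection{An independent critical value}

\begin{prop}\label{prop:independent}
Let $n\geq4$ and $2\leq m\leq n/2$. There is a critical polynomial $f$ with $\nu(f)=m$ such that $c_f$ is not in the $\Fp$-span of the other critical values.
\end{prop}

\begin{proof}
We construct a valuation of $K$ at which exactly one critical value has a pole.

The function $F_k-a_k$ involves only $a_0,\dots,a_{k-1}$. By Lemma~\ref{lem:count} in degree $n-2$, we can choose a critical point $x^0$ of $F_{n-2}$ with $m-1$ distinct coordinates. It is algebraic over $\Fp(a_0,\dots,a_{n-3})$, and so is $u-a_{n-2}$, where $u=F_{n-2}(x^0)$. Let $\kappa\subset K$ be the algebraic closure of $\Fp(a_i:i\neq n-2)$. Extend the $u$-adic valuation of $\kappa(u)$ to $K$.

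Let $x$ be a critical point of $F$ which is not integral. Order its coordinates so that the integral ones are $x_1,\dots,x_k$, with $k<n$. Divide each equation $\alpha(f_x/(t-x_i))=0$ by the product of the non-integral coordinates occurring in it, and reduce. The result says that $(x_1,\dots,x_k)$ reduces to a critical point of the reduction of $F_k$, with critical value $0$.

For any coefficients, $F_k-a_k$ has finitely many critical values. This is Lemma~\ref{lem:finite}(2) in degree $k$, and is trivial for $k=0$. So the residue of $a_k$ is algebraic over the residues of $a_0,\dots,a_{k-1}$, which forces $k=n-2$. Distinct critical polynomials in degree $n-2$ have distinct critical values. We may therefore assume that $x'=(x_1,\dots,x_{n-2})$ reduces to $x^0$.

Write $x=(x',y,z)$. Let $A,B,C$ be the values of $\alpha$ at $f_{x'}$, $tf_{x'}$ and $t^2f_{x'}$. Then $A=F_{n-2}$ and
\[
F=yzA-(y+z)B+C.
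\]
Here $B$ is a unit, because $a_{n-1}$ is transcendental over the residue of $B-a_{n-1}$. The equations for a critical point are equivalent to
\[
A\neq0,\qquad y=z=B/A,\qquad B^2\,dA-2AB\,dB+A^2\,dC=0,
\]
where $d$ is the differential in $x'$.

At $x^0$ the last system vanishes modulo $u$. Its Jacobian there is congruent to $B^2$ times the Hessian of $F_{n-2}$, which is invertible. By Hensel's lemma there is a unique solution $x'$ reducing to $x^0$, and $x'\equiv x^0\pmod u$. It follows that $A(x')\equiv u\pmod{u^2}$. We obtain a critical point whose value $C-B^2/A$ has a pole. By uniqueness, $x'$ is fixed by every permutation which fixes $x^0$, so $x$ has exactly $m$ distinct coordinates.

Up to permutation, this is the only non-integral critical point. All the other critical values are therefore integral, and so is their $\Fp$-span.
\end{proof}

\section{Big Monodromy}\label{sec:monodromy}

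The following theorem is the main result of this section. The proof is completed in \S\ref{subsec:proof-monodromy}.

\begin{theorem}\label{thm:monodromy}
Let $n\geq4$ and $p>\max(n,5)$. The sheaf $\EE_j$ has rank $d_j$ for $j<\lfloor n/2\rfloor$ and vanishes for larger $j$. The geometric monodromy group of $\bigoplus_{j<w}\EE_j$ contains $\prod_{j<w}\SL_{d_j}$.
\end{theorem}

\subsection{Restriction to a line}

Keep $\alpha$ and $K$ as in \S\ref{sec:critical}. Pulling back can only shrink a monodromy group, so it suffices to study $\EE_j$ on the multiples $s\alpha$, with $s\in\mathbb G_{m,K}$.

Let $j\leq n-2$. The $\rho_j$-part of the direct image of $\Ql[n]$ under the finite map $Y\to\bbP(P_n)$ is a simple non-constant perverse sheaf. Its Radon transform is, up to a shift, the $\rho_j$-part of the cohomology of the family $X_\beta$ over $\bbP(\VV)$. The perverse cohomology of a Radon transform is constant outside degree $0$. In degree $0$, the Radon transform gives an equivalence between the categories of perverse sheaves modulo constant ones; see \cite{Br} or \cite[Ch.~IV]{KW}. By the decomposition theorem \cite{BBD}, our complex is therefore the direct sum of one simple perverse sheaf $\PP_j$ and shifts of constant sheaves.

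The line $L=\{\alpha-c\omega\}\simeq\bbA^1_K$ is a geometric generic fibre of the projection of $\bbP(\VV)$ from the point $\omega$. So $\BB_j=\PP_j|_L[1-n]$ is perverse. The total space of the family $X_\beta$ over $L$ is the union of $\bbA^n$, mapping to $L$ by $F$, and a constant family at infinity. Constant sheaves have Fourier transform supported at $s=0$. Hence the pullback of $\EE_j$ under $s\mapsto s\alpha$ is, where it is defined, the Fourier transform of $\BB_j$.

By Lemma~\ref{lem:count}, the family over $L$ is smooth except over the points $c_f$, where it has ordinary double points. Each double point has a one-dimensional space of vanishing cycles, on which inertia acts by the $n$th power of the quadratic character \cite[Exp.~XV]{SGA7}. A transposition fixing the point acts on this space by $-1$. Indeed, in suitable local coordinates it changes the sign of one variable in a sum of squares.

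The vanishing cycles over $c_f$ thus form the representation of $S_n$ induced from the sign character of a Young subgroup with $\nu(f)$ factors. The invariants of this subgroup in $\wedge^j(\std\oplus1)$ have dimension $\binom{\nu(f)}j$. So the vanishing cycles of $\BB_j$ at $c_f$ have dimension $\binom{\nu(f)-1}j$.

The sheaf $\BB_j$ is tame at $\infty$. To see this, lift the family to the strict henselization of $\bbZ[a_0,\dots,a_n]_{(p)}$. The non-degenerate critical points lift. They account for all singular points in characteristic zero, since Lemma~\ref{lem:count} gives the same count there. The lifted family is therefore smooth and proper over the complement of disjoint sections of $\bbP^1$, and Abhyankar's lemma gives tameness \cite[4.7.1]{SE}.

We now use Laumon's principle of stationary phase (\cite[\S\S2.3--2.4]{La}, \cite[\S7.4]{ESDE}). It implies that the Fourier transform of an everywhere tame perverse sheaf on $\bbA^1$ is lisse on $\Gm$ and tame at $0$. At $\infty$ it is the sum, over the singular points $c$, of $\LL_\psi(cs)$ tensored with a tame representation whose dimension is that of the vanishing cycles at $c$.

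Let $V_j$ be the resulting representation of $\pi_1(\mathbb G_{m,K})$. Let $P_\infty\subset I_\infty$ be the wild inertia and inertia groups at $s=\infty$, and let $\psi_c$ be the character of $P_\infty$ given by $\LL_\psi(cs)$. The map $c\mapsto\psi_c$ is an injective homomorphism, and
\begin{equation}\label{eq:wild}
V_j|_{P_\infty}\simeq\bigoplus_f\psi_{c_f}^{\oplus\binom{\nu(f)-1}j}.
\end{equation}
So $\dim V_j=\sum_m\binom{n-1}{2m-1}\binom{m-1}j$. This is the coefficient of $X^n$ in
\[
\sum_m\binom{m-1}j\Big(\frac{X^2}{(1-X)^2}\Big)^m=\Big(\frac{X^2}{1-2X}\Big)^{j+1},
\]
which proves the assertion about ranks. For $j<w$, putting $k=n-2-2j\geq1$ in \eqref{eq:ranks} gives
\begin{equation}\label{eq:rank-bound}
d_j\geq2^k(j+1)\geq2j+k+1=n-1.
\end{equation}

\subsection{Irreducibility}

\begin{lemma}\label{lem:irreducible}
For $j<w$, the representation $V_j$ is irreducible.
\end{lemma}

\begin{proof}
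We first show that $\PP_j$ has full support. If not, then since $V_j\neq0$ its support is an irreducible hypersurface. The sheaf $\BB_j$ is then punctual, and its support is a single orbit under the Galois group of $\bar{\mathbb F}_p(a_0,\dots,a_n)$. For odd $n$ this is impossible, because inertia acts non-trivially on the vanishing cycles. For even $n$ the support contains values $c_f$ with $\nu(f)=n/2$ and values with $\nu(f)=n/2-1$. By \eqref{eq:legendre} these are not conjugate.

So $\PP_j$ is the middle extension of an irreducible lisse sheaf on the open set $W\subset\bbP(\VV)$ where $X_\beta$ is smooth. By generic base change, $\BB_j$ is the middle extension of its restriction to $L\cap W$.

We claim that $\pi_1(L\cap W)$ surjects onto the geometric fundamental group of $W$. Projection from $\omega$ is a smooth map $W\to\bbP^{n-1}$. Its image contains every line with $\delta_\infty=-1$, so by \eqref{eq:dimensions} it omits only a set of codimension at least two. Let $W'\to W$ be a connected finite \'etale cover over $\bar{\mathbb F}_p$. Let $Z$ be the normalization of $\bbP^{n-1}$ in the algebraic closure of its function field inside that of $W'$. Then $W\times_{\bbP^{n-1}}Z$ is normal and is an intermediate cover of $W'\to W$, hence is \'etale over $W$. By descent and purity of the branch locus, $Z\to\bbP^{n-1}$ is \'etale, hence an isomorphism. So $W'$ has connected geometric generic fibre over $\bbP^{n-1}$, which proves the claim.

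Thus $\BB_j$ is simple, and so is its Fourier transform.
\end{proof}

\subsection{A pseudoreflection and primitivity}

\begin{lemma}\label{lem:primitive}
For $j<w$, some element of $P_\infty$ acts on $V_j$ as a pseudoreflection of order $p$, and $V_j$ is primitive.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:independent} with $m=\max(j+1,2)$. The resulting character $\psi_{c_f}$ has multiplicity one in \eqref{eq:wild}, and it is not in the group generated by the other characters. So some element of $P_\infty$ is killed by all the other characters and not by $\psi_{c_f}$. This is the pseudoreflection.

Suppose that $V_j$ is a direct sum of non-zero subspaces which are permuted by $\pi_1$. They are permuted transitively, by Lemma~\ref{lem:irreducible}. The group $P_\infty$ acts through an elementary abelian $p$-group. If it moved one of the subspaces, then $V_j|_{P_\infty}$ would contain a representation induced from a proper subgroup of that $p$-group. The characters in \eqref{eq:wild} would then include a coset of a group of order $p$, contrary to Lemma~\ref{lem:no-coset}.

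So $P_\infty$ preserves each subspace. The connected cover of $\Gm$ defined by the set of subspaces is then tame at $0$ and $\infty$. It is a Kummer cover, so $I_\infty$ permutes the subspaces transitively. But the $\psi_{c_f}$-eigenline lies in one subspace and is stable under $I_\infty$. Hence there is only one subspace.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:monodromy}}\label{subsec:proof-monodromy}

Let $\Gamma$ be the Zariski closure of the image of $\pi_1(\mathbb G_{m,K})$ in $\prod_{j<w}\GL(V_j)$. It is reductive by Lemma~\ref{lem:irreducible}. By Lemma~\ref{lem:primitive} and Proposition~\ref{prop:group}, the semisimple part $\mathfrak g$ of its Lie algebra surjects onto each of the simple algebras $\mathfrak{sl}(V_j)$.

If $\mathfrak g$ is not their product, then two of these projections have the same kernel. This gives a $\Gamma$-equivariant isomorphism of Lie algebras $\mathfrak{sl}(V_j)\simeq\mathfrak{sl}(V_{j'})$ with $j\neq j'$. Then $V_{j'}$ is a twist of $V_j$ or of its dual by a character, so the two contain the same number of distinct characters of $P_\infty$. By \eqref{eq:wild}, this number for $V_j$ is $\sum_{m>j}\binom{n-1}{2m-1}$, which is strictly decreasing for $j<w$. This contradiction proves the theorem. \qed

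\section{Distribution of Exponential Sums}\label{sec:distribution}

\subsection{Moments}

Write $\bbE_U$ for the average over $U(\Fq)$. By \eqref{eq:traces} and Theorem~\ref{thm:monodromy}, on $U$ we have
\begin{equation}\label{eq:Z}
q^{-n/2}S=Z+\eps,\qquad Z=-\sum_{j<w}(-1)^jt_j.
\end{equation}
For odd $n$ we have $\eps=0$. For even $n$ we have $\eps=\pm t_w$, and $|\eps|=1$ because $d_w=1$.

\begin{prop}\label{prop:moments}
Let $n\geq4$, $p>\max(n,5)$ and $0\leq a,b\leq n-2$. Let $\eta$ be the trace function of a lisse sheaf on $U$ of rank one, weight zero and bounded complexity. Then
\[
\bbE_U\big(\eta Z^a\bar Z^b\big)=\mathbf 1_{a=b}\,a!\,w^a\,\bbE_U(\eta)+O(q^{-1/2}),
\qquad
\bbE_U\big(t_0^a\,\bar t_0^{\,b}\big)=\mathbf 1_{a=b}\,a!+O(q^{-1/2}).
\]
\end{prop}

\begin{proof}
Expand $Z^a\bar Z^b$ into signed monomials $\prod_jt_j^{k_j}\bar t_j^{\,l_j}$. Each monomial is the trace function of the representation $\bigotimes_jV_j^{\otimes k_j}\otimes(V_j^\vee)^{\otimes l_j}$ of $\prod\GL_{d_j}$, normalized to have weight zero. By \eqref{eq:rank-bound} we have $k_j,l_j<d_j$. So the invariants under $\prod\SL_{d_j}$ are also invariant under $\prod\GL_{d_j}$. They vanish unless $k_j=l_j$ for all $j$. In that case they form a constant sheaf of rank $\prod k_j!$, and the sign of the monomial is $+$.

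By Theorem~\ref{thm:monodromy}, the complement of the invariants has no coinvariants under the commutator subgroup of the geometric fundamental group. It therefore has no geometric coinvariants after any twist of rank one. By Deligne's theorem \cite{De} it contributes $O(q^{-1/2})$. Finally,
\[
\sum_{k_0+\dots+k_{w-1}=a}\Big(\frac{a!}{\prod k_j!}\Big)^2\prod_jk_j!=a!\,w^a.
\]
The second formula is the case of a single monomial.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gaussian}}

The complement of $U$ has measure $O(1/q)$. Choose $q_0(n)$ so that, for $q\geq q_0(n)$, this measure and the errors in Proposition~\ref{prop:moments} with $\eta=1$ are all at most $1/n$. Then every mixed moment of $Z/\sqrt w$, and of $t_0$, tends to the Gaussian moment $\mathbf 1_{a=b}\,a!$. The Gaussian is determined by its moments, $w\sim n/2$ and $|\eps|\leq1$, so convergence in distribution follows.

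By Parseval's identity, $\bbE|S|^2\leq nq^n$ and $\bbE|S_\mu|^2\leq q^n$. The normalized sums are therefore uniformly integrable. Their first absolute moments tend to that of the Gaussian, which is $\sqrt\pi/2$. \qed

\section{Exceptional Frequencies}\label{sec:exceptional}

Let $\phi$ be Euler's function. Define the major arc approximation by
\[
M(\alpha)=\psi(c_0)\frac{\mu(Q)}{\phi(Q)}q^n\quad\text{if }\alpha=\beta_{a/Q}+c_0\omega,
\]
where $Q$ is monic and square free, $\deg Q\leq n/2$ and $(a,Q)=1$. Put $M(\alpha)=0$ if $\alpha$ has no such expression. The expression is unique, because two distinct fractions of this kind differ in one of the coefficients of $t^{-1},\dots,t^{-n}$. Let $\Delta=S-M$. The main result of this section is the following bound.

\begin{theorem}\label{thm:tail}
There is a $p_0(n)$ such that, for $p\geq p_0(n)$ and any set $\Omega\subset\VV(\Fq)$ of size $O(q^n)$,
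\[
\sum_{\alpha\in\Omega}|\Delta(\alpha)|^4\ll q^{3n}.
\]
\end{theorem}

This is smaller by a factor $q$ than the contribution of $U$. We prove it by combining a pointwise bound, which worsens as the singular locus grows, with a mean square bound on the set where the singular locus is that large. Since $\Delta$ vanishes on $\langle\omega\rangle$, we assume that $\alpha\notin\langle\omega\rangle$.

\subsection{Primes in hyperplanes}

For $\beta\in\VV(\Fq)$ put
\[
R(\beta)=\#\big\{y\in\bbP^1(\mathbb F_{q^n}):\beta(f_x)=0\text{ for }x=(y,y^q,\dots,y^{q^{n-1}})\big\}-q^{n-1}.
\]
A finite $y$ is counted by exactly one point on the line of $\alpha$, and $y=\infty$ by all points or none. So
\[
S(\alpha)=\sum_{c\in\Fq}\psi(c)R(\alpha-c\omega).
\]

Extend $\mu$ and $\phi$ to forms by treating $v$ as a prime of degree one, and put
\[
\varrho(g)=\frac{\mu(g)}{\phi(g)}(q-1)q^{n-1}.
\]
By \eqref{eq:lcm}, $\beta$ has at most one denominator $g$ of degree at most $n/2$, and such a $g$ is defined over $\Fq$. Let $R_0(\beta)=\varrho(g)$ if there is one, and $R_0(\beta)=0$ otherwise. Put $R_1=R-R_0$. These functions are invariant under $\GL_2(\Fq)$ and under scaling.

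If $M(\alpha)=0$, then $R_0$ vanishes on the line of $\alpha$. Otherwise write $\alpha=\beta_{a/Q}+c_0\omega$ as above. Then $R_0(\alpha-c_0\omega)=\varrho(Q)$. Every other point of the line has denominator $Qv$, and by \eqref{eq:lcm} has no different denominator of degree at most $n/2$. At these points $R_0$ equals $-\varrho(Q)/(q-1)$ if $\deg Q<\lfloor n/2\rfloor$, and equals $0$ if $\deg Q=\lfloor n/2\rfloor$. Accordingly $\sum_c\psi(c)R_0(\alpha-c\omega)$ is $M(\alpha)$ or $(1-1/q)M(\alpha)$. In the second case $M(\alpha)/q\ll q^{n/2}$. So in all cases
\begin{equation}\label{eq:Delta}
\Delta(\alpha)=\sum_{c\text{ special}}\psi(c)R_1(\alpha-c\omega)+D(\alpha)+O(q^{n/2}),
\end{equation}
where $D(\alpha)$ is the sum of $\psi(c)R_1(\alpha-c\omega)$ over the non-special $c\in\Fq$.

\subsection{Pointwise bounds}

\begin{lemma}\label{lem:pointwise}
For $\beta\neq0$ we have $R_1(\beta)\ll q^{(n+\delta(\beta))/2}$. For $p\geq p_0(n)$ we have $D(\alpha)\ll q^{(n+\delta_\infty(\alpha)+1)/2}$.
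\end{lemma}

\begin{proof}
Let $\delta=\delta(\beta)$. The number $R(\beta)+q^{n-1}$ counts the points of $X_\beta$ for Frobenius twisted by an $n$-cycle. The Gysin map
\[
H^i(X_\beta)\to H^{i+2}(Y)(1)
\]
is an isomorphism for $i>n+\delta$. This is the weak Lefschetz theorem for a hyperplane section with a singular locus of dimension $\delta$; see \cite[\S2]{Sk}. The twisted Frobenius has trace zero on $H^i(Y)$ for $0<i<2n$. So the degrees $i>n+\delta$ contribute $q^{n-1}$ to the count, unless $2n-2\leq n+\delta$. In that case they contribute nothing, and $q^{n-1}\leq q^{(n+\delta)/2}$. By \cite{De}, the other degrees contribute $O(q^{(n+\delta)/2})$.

If $R_0(\beta)\neq0$, then $\beta$ has a square-free denominator of some degree $r\leq n/2$. Then $\delta\geq n-2r$, so $R_0(\beta)\ll q^{n-r}\leq q^{(n+\delta)/2}$. This proves the first bound.

Now let $\delta=\delta_\infty(\alpha)$. The groups $H^i(X_{\alpha-c\omega})$ form a sheaf on the $c$-line which is mixed of weights at most $i$. These sheaves come from one family over $\bbZ$. They therefore have bounded rank and boundedly many singularities, and they are tame for all $\alpha$ once $p$ is large in terms of $n$. This follows from \cite[4.7.1]{SE} by Noetherian induction on the space of $\alpha$.

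By \cite{De}, each degree $i\leq n+\delta$ then contributes $O(q^{(i+1)/2})$ to $D(\alpha)$. For non-special $c$, the contribution of the remaining degrees to $R$, including the term $-q^{n-1}$, is independent of $c$ and is $O(q^{(n+\delta)/2})$. The function $R_0$ obeys the same bound at non-special $c$, and it is constant on the line apart from at most one point. The sum of $\psi(c)$ over the non-special $c$ is $O(1)$, so the second bound follows.
\end{proof}

\subsection{A mean square bound}

Let $g$ be a monic polynomial of degree $e$, with $1\leq e\leq n$. For a Dirichlet character $\chi$ modulo $g$ put
\[
\Psi(\chi)=\sum_{f\in\MM_n}\Lambda(f)\chi(f),
\qquad
\tau(\chi)=\sum_{b\bmod g}\chi(b)\psi(\beta_{1/g}(b)).
\]
We have $|\tau(\chi)|^2\leq q^e$, and $\Psi(\chi)\ll q^{n/2}$ for $\chi\neq\chi_0$ by Weil's theorem. For $(a,g)=1$, orthogonality gives
\begin{equation}\label{eq:characters}
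S(\beta_{a/g})=\frac{\mu(g)}{\phi(g)}q^n+\frac1{\phi(g)}\sum_{\chi\neq\chi_0}\chi(a)\tau(\bar\chi)\Psi(\chi)+O(1).
\end{equation}

\begin{lemma}\label{lem:L2}
For every form $g$ over $\Fq$ of degree $e\leq n$,
\[
\sum_{\beta\in g^\perp(\Fq)}|R_1(\beta)|^2\ll q^{n+e-1}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:lcm}, each $\beta\in g^\perp(\Fq)$ has a unique denominator dividing $g$, which is therefore defined over $\Fq$. Also $R_1(0)=1$. So it suffices to treat the $\beta$ with denominator $g$, where $e\geq1$. Since $q>n$, we can use $\GL_2(\Fq)$ to arrange that $g(\infty)\neq0$.

We have $R(\beta)=q^{-1}\sum_{s\in\Fq^\times}S(s\beta)+O(1)$. Insert \eqref{eq:characters}. The main terms give $\varrho(g)$, and the sum over $s$ retains only the $\phi(g)/(q-1)$ characters which are trivial on $\Fq^\times$. Orthogonality in $a$ gives
\[
\sum_{(a,g)=1}|R(\beta_{a/g})-\varrho(g)|^2\ll q^{n+e-1}.
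\]
If $e\leq n/2$, then $R_0(\beta_{a/g})=\varrho(g)$ and we are done.

If $e>n/2$, then $\varrho(g)^2\ll q^{n-1}$, and it remains to bound the sum of the $R_0(\beta_{a/g})^2$. A non-zero term comes from a second denominator $g'$, of degree $r\leq n/2$. By \eqref{eq:lcm} the spaces $gP_{n-e}$ and $g'P_{n-r}$ meet trivially, so $\dim(g^\perp\cap g'^\perp)=e+r-n-1$. For each $r$ these terms contribute
\[
\ll q^r\cdot q^{e+r-n-1}\cdot q^{2n-2r}=q^{n+e-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tail}}

The error term in \eqref{eq:Delta} contributes $O(|\Omega|q^{2n})$, which is acceptable.

Next consider the special values. Fix $\delta\geq0$. Each $\beta\neq0$ with $\delta(\beta)=\delta$ has a denominator $g$ with $\delta(g)=\delta$. There are $O(q^\nu)$ forms over $\Fq$ of degree $e$ with $\nu$ distinct roots, and here $e+\nu=n-\delta$. By Lemmas~\ref{lem:pointwise} and~\ref{lem:L2}, the $\beta$ for which $g$ is defined over $\Fq$ satisfy
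\[
\sum_\beta|R_1(\beta)|^4\ll q^{n+\delta}\cdot q^{n-\delta}\cdot q^{n-1}=q^{3n-1}.
\]
If $g$ is not defined over $\Fq$, its Frobenius conjugate is a second denominator. By Lemma~\ref{lem:finite}(3) there are $O(q^{n-2\delta-1})$ such $\beta$. Each has $|R_1(\beta)|^4\ll q^{2n+2\delta}$, so they also contribute $O(q^{3n-1})$. Each $\alpha$ has $O(1)$ special values, and each $\beta$ lies on the line of $q$ points $\alpha$. So the first sum in \eqref{eq:Delta} contributes $O(q^{3n})$.

Finally consider $D$. If $\delta_\infty(\alpha)=-1$, then $D(\alpha)\ll q^{n/2}$, which is acceptable on $\Omega$. Fix $\delta\geq0$. For each $\alpha$ with $\delta_\infty(\alpha)=\delta$, choose $g$ with $\alpha\in g^\perp$, $g(\infty)=0$ and $\delta(g)=\delta$.

Suppose that $g$ is defined over $\Fq$ and has degree $e$. For $s\neq0$, the sum $D(s\alpha)$ is obtained from $D(\alpha)$ by replacing $\psi(c)$ with $\psi(sc)$. So Parseval's identity gives
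\[
\sum_{s\neq0}|D(s\alpha)|^2\leq q\sum_c|R_1(\alpha-c\omega)|^2.
\]
Sum this over $\alpha\in g^\perp$. Since $\omega\in g^\perp$, Lemma~\ref{lem:L2} gives $\sum_{\alpha\in g^\perp}|D(\alpha)|^2\ll q^{n+e}$. One root of $g$ is prescribed, so there are only $O(q^{\nu-1})$ choices of $g$ with $\nu$ distinct roots. By Lemma~\ref{lem:pointwise}, these $\alpha$ satisfy
\[
\sum_\alpha|D(\alpha)|^4\ll q^{n+\delta+1}\cdot q^{n-\delta-1}\cdot q^n=q^{3n}.
\]

Suppose that $g$ is not defined over $\Fq$. By the maximality of $\delta(g)$, the line of $\alpha$ misses $g_1^\perp$ for every proper divisor $g_1$ of $g$ with $g_1(\infty)=0$. If $g/v$ does not vanish at $\infty$, the line meets $(g/v)^\perp$ only once. So $g$ is a denominator of all but at most one point of the line, and the same holds for its conjugate. By Lemma~\ref{lem:finite}(3) there are $O(q^{n-2\delta-2})$ such $\alpha$. Each has $|D(\alpha)|^4\ll q^{2n+2\delta+2}$, so they too contribute $O(q^{3n})$. \qed

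\section{Application to Goldbach Representations and Prime Pairs}\label{sec:application}

In this section $n\geq4$ is fixed and $q\to\infty$ with $p\geq p_0(n)$. We take $p_0(n)>\max(n,5)$.

\subsection{Fluctuations on the major arcs}

The first formula below is essentially the variance computation of Keating and Rudnick \cite{KR}.

\begin{lemma}\label{lem:major}
Uniformly for monic square-free $Q$ of degree $r$, where $1\leq r\leq n/2$,
\[
\sum_{(a,Q)=1}|\Delta(\beta_{a/Q})|^2=(r-1+o(1))q^{n+r},
\qquad
\sum_{(a,Q)=1}\Delta(\beta_{a/Q})^2=o(q^{n+r}).
\]
\end{lemma}

\begin{proof}
All but a proportion $O(1/q)$ of the characters modulo $Q$ are primitive and non-trivial on $\Fq^\times$. For these,
\[
|\tau(\chi)|^2=q^r,\qquad\tau(\chi)\tau(\bar\chi)=\chi(-1)q^r,\qquad\Psi(\chi)=-q^{n/2}\Tr\Theta_\chi^n,
\]
where $\Theta_\chi$ is the Frobenius class in $\mathrm U(r-1)$. By \eqref{eq:characters} and orthogonality, the two sums divided by $q^{n+r}$ differ by $o(1)$ from the averages over such $\chi$ of
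\[
|\Tr\Theta_\chi^n|^2\qquad\text{and}\qquad\chi(-1)|\Tr\Theta_\chi^n|^2.
\]
For $r\leq2$ we have $|\Tr\Theta_\chi^n|^2=r-1$, and the lemma follows.

For $r\geq3$, divide the characters into cosets $\{\chi\cdot(\xi\circ\mathrm{Norm})\}$, where $\xi$ runs over the characters of $\Fq^\times$. Katz \cite[\S5]{QKR} proves the following for all but a proportion $o(1)$ of the cosets, uniformly in $Q$. Up to scalars, the classes $\Theta$ on the coset are the Frobenius classes of the Mellin transform of a pure perverse sheaf on $\Gm$ of bounded rank. Its geometric and arithmetic Tannakian groups both equal $\GL_{r-1}$.

Add to this object the skyscraper sheaf at $-1$, whose Tannakian group is $\{\pm1\}$. Since $\GL_{r-1}$ is connected, the group of the sum is $\GL_{r-1}\times\{\pm1\}$. By the uniform equidistribution theorem of \cite[Ch.~28]{CE}, the pairs $(\Theta,\xi(-1))$ are equidistributed in $\mathrm{PU}(r-1)\times\{\pm1\}$. The character $\chi\cdot(\xi\circ\mathrm{Norm})$ takes the value $\chi(-1)\xi(-1)^r$ at $-1$. Hence $\Theta_\chi$ is equidistributed in $\mathrm{PU}(r-1)$ among the characters with either given value of $\chi(-1)$. Each value is taken by half of all characters. The lemma follows, because
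\[
\int_{\mathrm U(r-1)}|\Tr\Theta^n|^2\,d\Theta=\min(n,r-1)=r-1.\qedhere
\]
\end{proof}

\subsection{The generic contribution}

The points $\beta_{a/Q}+c_0\omega$ with $\deg Q<n/2$ form a set of dimension at most $n$. For even $n$, Lemma~\ref{lem:count} shows that a generic $\alpha$ has a unique critical polynomial $Q^2$ with $Q$ square free. Thus $\alpha=\beta_{a/Q}+c_0\omega$, where $Q$ and $c_0$ are rational functions of $\alpha$. Remove a hypersurface of bounded degree from $U$ so that, on $U$, we have $M=0$ for odd $n$, while for even $n$ the value $M$ is given by this $Q$ of degree $n/2$.

\begin{lemma}\label{lem:epsilon}
The function $\eps-q^{-n/2}M$ is bounded on $U$, and $\bbE_U|\eps-q^{-n/2}M|^2\to0$.
\end{lemma}

\begin{proof}
For odd $n$ the function vanishes. For even $n$ we have $q^{-n/2}M=\eta+O(1/q)$, where $\eta=\mu(Q)\psi(c_0)$. By Pellet's formula, $\mu(Q)$ is $(-1)^{n/2}$ times the quadratic character of the discriminant of $Q$. So Proposition~\ref{prop:moments} applies to both $\eta$ and $\eps$, and gives
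\[
q^{-n}\,\bbE_U|\Delta|^2=\bbE_U|Z+\eps-\eta|^2+o(1)=w+\bbE_U|\eps-\eta|^2+o(1).
\]
By Lemma~\ref{lem:major} with $r=n/2=w+1$, the left side is at most $w+o(1)$.
\end{proof}

Let $\iota=1$ for even $n$ and $\iota=0$ for odd $n$, so that $n=2w+1+\iota$. By \eqref{eq:Z}, Lemma~\ref{lem:epsilon} and Proposition~\ref{prop:moments},
\begin{equation}\label{eq:generic}
\begin{aligned}
q^{-2n}\,\bbE_U|S^2-M^2|^2&=\bbE_U|Z^2+2\eps Z|^2+o(1)=2w^2+4\iota w+o(1),\\
q^{-2n}\,\bbE_U\big(|S|^2-|M|^2\big)^2&=\bbE_U\big(|Z|^2+2\operatorname{Re}(\bar\eps Z)\big)^2+o(1)=2w^2+2\iota w+o(1).
\end{aligned}
\end{equation}

\subsection{The remaining frequencies}

Write $\bbE'$ for $q^{-n-1}$ times the sum over $\alpha\notin U$. By Theorem~\ref{thm:tail},
\[
\bbE'|\Delta|^4=o(q^{2n}).
\]

The product $\bar M\Delta$ is constant on the line of $\alpha$, and $M$ is real at $\beta_{a/Q}$. All the points with $\deg Q=r\leq w$ lie outside $U$. There are $(1+o(1))q^r$ square-free $Q$ of degree $r$, and for each of them $|M|^2\sim q^{2n-2r}$. By Lemma~\ref{lem:major}, for $1\leq r\leq w$ these points contribute $(r-1+o(1))q^{2n}$ to $\bbE'|M\Delta|^2$, and $o(q^{2n})$ to $\bbE'(\bar M\Delta)^2$. For $r=0$ we have $\Delta=0$. For $r=n/2$ we have $M\ll q^{n/2}$, so the points outside $U$ contribute $o(q^{2n})$ by the Cauchy--Schwarz inequality. Hence
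\[
\bbE'|M\Delta|^2=\Big(\frac{w(w-1)}2+o(1)\Big)q^{2n},
\qquad
\bbE'(\bar M\Delta)^2=o(q^{2n}).
\]

Now $S^2-M^2=2M\Delta+\Delta^2$ and $|S|^2-|M|^2=2\operatorname{Re}(\bar M\Delta)+|\Delta|^2$. The terms $\Delta^2$ and $|\Delta|^2$ are negligible in mean square outside $U$. Adding \eqref{eq:generic}, we obtain
\begin{equation}\label{eq:totals}
\begin{aligned}
q^{-2n}\,\bbE|S^2-M^2|^2&\to2w^2+4\iota w+2w(w-1)=(n-1)(n-2),\\
q^{-2n}\,\bbE\big(|S|^2-|M|^2\big)^2&\to2w^2+2\iota w+w(w-1)=\tfrac12(n-1)(n-2)+w^2.
\end{aligned}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:variance}}

Let $C_Q(h)=\sum_{(a,Q)=1}\psi(\beta_{a/Q}(h))$ be the Ramanujan sum, where $\beta_{a/Q}$ is defined by the same formula for $Q$ of any degree. For $h\neq0$ we have
\[
\Sing(h)=\sum_Q\frac{\mu(Q)^2}{\phi(Q)^2}C_Q(h).
\]
Let $\Sing_0(h)$ be the part of this sum with $\deg Q\leq n/2$. It also makes sense for $h=0$.

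For square-free $Q$ we have $|C_Q(h)|=\phi((Q,h))$ and $\phi(Q)\geq(q-1)^{\deg Q}$. Put $k=\lfloor n/2\rfloor+1$. For non-zero $h\in P_n$ it follows that
\[
\Sing(h)-\Sing_0(h)\ll\sum_{d\mid h}q^{-\deg d}\,q^{-\max(0,\,k-\deg d)}\ll q^{-k}\leq q^{-(n+1)/2}.
\]
Replacing $\Sing$ by $\Sing_0$ therefore changes each error term by $O(q^{(n-1)/2})$, and it suffices to prove the theorem for $\Sing_0$.

For $N\in P_n$, the Fourier coefficient $\bbE\big((S^2-M^2)\psi(-\alpha(N))\big)$ equals $G(N)-\Sing_0(N)q^n$ if $N\in2\MM_n$, and vanishes otherwise. Parseval's identity and the first line of \eqref{eq:totals} give the first assertion.

Likewise the Fourier coefficient of $|S|^2-|M|^2$ at $h\in P_n$ equals $T(h)-\Sing_0(h)q^n$ if $\deg h<n$, and vanishes otherwise. We have $T(0)=(n+o(1))q^n$ and $\Sing_0(0)=\lfloor n/2\rfloor+1+o(1)$. So the coefficient at $h=0$ is $(w+o(1))q^n$. Removing its square from the second line of \eqref{eq:totals} gives the second assertion. \qed

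\appendix

\section{Primitive Groups Containing a Pseudoreflection}

\subsection{A criterion}

The following statement is a standard consequence of two classical results. We include the deduction.

\begin{prop}\label{prop:group}
Let $\Gamma\subset\GL(V)$ be Zariski closed, irreducible and primitive, with $\dim V\geq2$. If $\Gamma$ contains a pseudoreflection $\gamma$ of prime order $p\geq7$, then it contains $\SL(V)$.
\end{prop}

\begin{proof}
Let $H$ be the closed subgroup generated by the conjugates of $\gamma$. Its determinant is finite, so its identity component $H^0$ lies in $\SL(V)$. Both groups are normal in $\Gamma$. By Clifford's theorem and primitivity, $V$ is isotypic under each of them. Since $\gamma$ has a simple eigenvalue, $H$ is irreducible.

Write $V=V'\otimes V''$, where $H^0$ acts irreducibly on $V'$ and trivially on $V''$. Every element of $\Gamma$ acts as a tensor product, so the eigenvalues of $\gamma$ can be arranged in a matrix $(a_ib_k)$ of rank one. Exactly one entry of this matrix differs from $1$. Hence $\dim V'=1$ or $\dim V''=1$.

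If $\dim V'=1$, then $H^0$ is trivial. So $H$ is a finite irreducible group of rank at least two, generated by pseudoreflections of order $p$. The classification of Shephard and Todd \cite{ST} contains no such group. In the exceptional groups the pseudoreflections have order at most $5$, and in the infinite families those of order greater than $2$ are diagonal.

So $H^0$ is irreducible, and therefore semisimple. An irreducible semisimple Lie subalgebra of $\operatorname{End}(V)$ which is normalized by a pseudoreflection of determinant other than $\pm1$ equals $\mathfrak{sl}(V)$ \cite[Th.~1.5]{ESDE}. Thus $H^0=\SL(V)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} L.~Bary-Soroker, \emph{Hardy--Littlewood tuple conjecture over large finite fields}, Int. Math. Res. Not. IMRN (2014), 568--575.

\bibitem{BBD} A.~A. Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

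\bibitem{BP} A.~O. Bender and P.~Pollack, \emph{On quantitative analogues of the Goldbach and twin prime conjectures over $\mathbf F_q[t]$}, arXiv:0912.1702.

\bibitem{BL} P.-Y. Bienvenu and T.~H. L\^e, \emph{Linear and quadratic uniformity of the M\"obius function over $\Fq[t]$}, arXiv:1711.05358.

\bibitem{Br} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem{De} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.

\bibitem{SGA7} P.~Deligne and N.~M. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique. II} (SGA 7 II), Lecture Notes in Math., vol.~340, Springer, 1973.

\bibitem{Go} D.~A. Goldston, \emph{The major arcs approximation of an exponential sum over primes}, Acta Arith. \textbf{92} (2000), 169--179.

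\bibitem{GS} O.~Gorodetsky and W.~Sawin, \emph{Correlation of arithmetic functions over $\Fq[T]$}, Math. Ann. \textbf{376} (2020), 1059--1106.

\bibitem{GWX} H.~Gou, V.~Y. Wang, and M.~W. Xu, \emph{Landau's problems through ratios of $L$-functions}, arXiv:2611.18825.

\bibitem{HL3} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of `Partitio numerorum'; III}, Acta Math. \textbf{44} (1923), 1--70.

\bibitem{HL5} G.~H. Hardy and J.~E. Littlewood, \emph{Some problems of `Partitio numerorum'; V}, Proc. London Math. Soc. (2) \textbf{22} (1924), 46--56.

\bibitem{HM} D.~Hast and V.~Matei, \emph{Higher moments of arithmetic functions in short intervals: a geometric perspective}, arXiv:1604.02067.

\bibitem{Ha} D.~R. Hayes, \emph{The expression of a polynomial as a sum of three irreducibles}, Acta Arith. \textbf{11} (1966), 461--488.

\bibitem{SE} N.~M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79} (1980).

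\bibitem{ESDE} N.~M. Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Stud., vol.~124, Princeton University Press, 1990.

\bibitem{CE} N.~M. Katz, \emph{Convolution and equidistribution}, Ann. of Math. Stud., vol.~180, Princeton University Press, 2012.

\bibitem{QKR} N.~M. Katz, \emph{On a question of Keating and Rudnick about primitive Dirichlet characters with squarefree conductor}, Int. Math. Res. Not. IMRN (2013), 3221--3249.

\bibitem{KR} J.~P. Keating and Z.~Rudnick, \emph{The variance of the number of prime polynomials in short intervals and in residue classes}, Int. Math. Res. Not. IMRN (2014), 259--288.

\bibitem{KW} R.~Kiehl and R.~Weissauer, \emph{Weil conjectures, perverse sheaves and $l$-adic Fourier transform}, Springer, 2001.

\bibitem{KLSW} B.~Krause, J.~Li, Y.-C. Sun, and H.~Wang, \emph{On the lower bound for the $L^1$ norm of Liouville exponential sums. II}, arXiv:2611.10790.

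\bibitem{La} G.~Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES \textbf{65} (1987), 131--210.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan, \emph{Error terms in additive prime number theory}, Quart. J. Math. Oxford (2) \textbf{24} (1973), 207--216.

\bibitem{Oe} L.~Oeding, \emph{Hyperdeterminants of polynomials}, Adv. Math. \textbf{231} (2012), 1308--1326.

\bibitem{PR} M.~Pandey and M.~Radziwi\l\l, \emph{$L^1$ means of exponential sums with multiplicative coefficients. I}, Compos. Math. \textbf{162} (2026), 1247--1255.

\bibitem{Sa} W.~Sawin, \emph{Square-root cancellation for sums of factorization functions over short intervals in function fields}, Duke Math. J. \textbf{170} (2021), 997--1026.

\bibitem{SFFK} W.~Sawin, A.~Forey, J.~Fres\'an, and E.~Kowalski, \emph{Quantitative sheaf theory}, J. Amer. Math. Soc. \textbf{36} (2023), 653--726.

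\bibitem{SS} W.~Sawin and M.~Shusterman, \emph{On the Chowla and twin primes conjectures over $\Fq[T]$}, Ann. of Math. (2) \textbf{196} (2022), 457--506.

\bibitem{ST} G.~C. Shephard and J.~A. Todd, \emph{Finite unitary reflection groups}, Canad. J. Math. \textbf{6} (1954), 274--304.

\bibitem{Sk} A.~N. Skorobogatov, \emph{Exponential sums, the geometry of hyperplane sections, and some Diophantine problems}, Israel J. Math. \textbf{80} (1992), 359--379.

\bibitem{Va} R.~C. Vaughan, \emph{The $L^1$ mean of exponential sums over primes}, Bull. London Math. Soc. \textbf{20} (1988), 121--123.

\end{thebibliography}

\end{document}
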